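\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Al}{\mathfrak A}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\GL}{\mathrm{GL}(2,\mathbb F_3)}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb F_3)}
\newcommand{\PGL}{\mathrm{PGL}(2,\mathbb C)}
\newcommand{\id}[1]{$\langle #1\rangle$}
\newcommand{\h}{\mathbf h}

\title[Threefolds isogenous to a product, by hand]{A classification by hand of threefolds isogenous to a product with $\chi(\mathcal O_X)=-1$}
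\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frapporti and Glei\ss ner classified by a computer search the threefolds $X=(C_1\times C_2\times C_3)/G$ with $\chi(\mathcal O_X)=-1$, where $G$ acts freely and diagonally on the product and faithfully on each curve. We prove their theorem without a computer, including the Hodge numbers and the groups $H_1(X,\Z)$. The main point is that any two of the integers $g(C_i)-1$ have greatest common divisor at most two. As a consequence one of the curves is hyperelliptic of genus two or three, except in a single case with $G=\Al_5$.
\end{abstract}

\maketitle

\section*{Introduction}

Let a finite group $G$ act on three compact Riemann surfaces $C_i$ with $g(C_i)\geq 2$. If the diagonal action on the product is free, then
\[
X=(C_1\times C_2\times C_3)/G
\]
is a \textit{threefold isogenous to a product of unmixed type} in the sense of Catanese \cite{Cat00}. One calls the action \textit{absolutely faithful} when it is faithful on every $C_i$.

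These threefolds satisfy $\chi(\mathcal O_X)\leq -1$. After the analogous work on surfaces (see for instance \cite{BCG08,CP09}), Frapporti and Glei\ss ner \cite{FG} settled the extremal case for absolutely faithful actions. They show that $|G|\leq 769$ and then run a MAGMA program. It lists numerical data with the help of Conder's tables, searches the database of Small Groups for generating vectors, and computes the invariants from character tables and from presentations of $\pi_1(X)$. We are not aware of an earlier proof that avoids such a search. Here we give one that can be checked by hand.

We write $q_i:=h^i(\mathcal O_X)$ and $\h(X):=(p_g,q_2,q_1,h^{1,1},h^{1,2})$.

\begin{theorem}[{\cite[Theorem 0.1]{FG}}]\label{main}
Consider the threefolds $X$ isogenous to a product of unmixed type with absolutely faithful action and $\chi(\mathcal O_X)=-1$, and let $T_i$ be the type of the action on $C_i$. Up to the order of the factors, the tuples
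\[
[G,T_1,T_2,T_3,\h(X),H_1(X,\Z)]
\]
which occur are exactly the $55$ tuples of Table \ref{tab1}. In every case $K_X^3=48$ and $e(X)=-8$.
\end{theorem}

A line of the table stands for one tuple for each value of $\h(X)$ that it lists, and we abbreviate
\[
\h_{uv}:=(4+u,\ 4+u,\ 2,\ 11+2v,\ 16+u+2v).
\]

{\scriptsize\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.2}
\begin{longtable}{lllllll}
$G$&Id&$T_1$&$T_2$&$T_3$&$\h(X)$&$H_1(X,\Z)$\\ \hline\endhead
$\Al_5$&\id{60,5}&$[0;2,5^2]$&$[0;3^2,5]$&$[0;2^3,3]$&$(2,0,0,3,6)$&$\Z_2\times\Z_{30}$\\
$\Sy_4\times\Z_2$&\id{48,48}&$[0;2,4,6]$&$[0;2,4,6]$&$[0;2^5]$&$(3,1,0,5,9)$&$\Z_2^3\times\Z_4$\\
$\Sy_4$&\id{24,12}&$[0;3,4^2]$&$[0;2^3,4]$&$[0;2^2,3^2]$&$(3,1,0,5,9)$&$\Z_2^2\times\Z_{24}$\\
$\D_4\times\Z_2$&\id{16,11}&$[0;2^3,4]$&$[0;2^3,4]$&$[0;2^5]$&$(4,2,0,7,12)$, $(3,1,0,5,9)$&$\Z_2^3\times\Z_4^2$\\
$\Z_2^3$&\id{8,5}&$[0;2^5]$&$[0;2^5]$&$[0;2^5]$&$(5,3,0,9,15)$, $(4,2,0,7,12)$&$\Z_2^3\times\Z_4^3$\\
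$\Z_2^3$&\id{8,5}&$[0;2^5]$&$[0;2^5]$&$[0;2^5]$&$(4,2,0,7,12)$&$\Z_2^5\times\Z_4^2$\\ \hline
$\D_6$&\id{12,4}&$[0;2^3,3]$&$[0;2^3,6]$&$[1;2^2]$&$(4,3,1,9,14)$&$\Z_2\times\Z_4\times\Z^2$\\
$\D_6$&\id{12,4}&$[0;2^3,3]$&$[0;2^5]$&$[1;3]$&$(4,3,1,9,14)$&$\Z_2^2\times\Z^2$\\
$\D_4$&\id{8,3}&$[0;2^3,4]$&$[1;2]$&$[0;2^6]$&$(4,3,1,9,14)$&$\Z_2^4\times\Z^2$\\
$\D_4$&\id{8,3}&$[0;2^3,4]$&$[1;2]$&$[1;2^2]$&$(4,4,2,11,16)$&$\Z_2\times\Z^4$\\
$\D_4$&\id{8,3}&$[0;2^3,4]$&$[0;2^2,4^2]$&$[1;2^2]$&$(4,3,1,9,14)$&$\Z_2^2\times\Z_8\times\Z^2$\\
$\Sy_3$&\id{6,1}&$[0;2^2,3^2]$&$[1;3]$&$[0;2^6]$&$(4,3,1,9,14)$&$\Z_2^3\times\Z_6\times\Z^2$\\
$\Sy_3$&\id{6,1}&$[0;2^2,3^2]$&$[1;3]$&$[1;2^2]$&$(4,4,2,11,16)$&$\Z_3\times\Z^4$\\
$\Z_2^2$&\id{4,2}&$[0;2^5]$&$[0;2^6]$&$[1;2^2]$&$(6,5,1,13,20)$, $(5,4,1,11,17)$&$\Z_2^5\times\Z_4\times\Z^2$\\
$\Z_2^2$&\id{4,2}&$[0;2^5]$&$[1;2^2]$&$[1;2^2]$&$(5,5,2,13,19)$, $(4,4,2,11,16)$&$\Z_2^3\times\Z^4$\\ \hline
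$\GL$&\id{48,29}&$[0;2,3,8]$&$[0;2,3,8]$&$[2;-]$&$\h_{10},\h_{01}$&$\Z^4$\\
$\Z_3\rtimes\D_4$&\id{24,8}&$[0;2,4,6]$&$[0;2,4,6]$&$[2;-]$&$\h_{10},\h_{01}$&$\Z^4$\\
$\SL$&\id{24,3}&$[0;3^2,4]$&$[0;3^2,4]$&$[2;-]$&$\h_{11}$&$\Z^4$\\
$\Z_8\rtimes\Z_2$&\id{16,8}&$[0;2,4,8]$&$[0;2,4,8]$&$[2;-]$&$\h_{10},\h_{01}$&$\Z_2^2\times\Z^4$\\
$\D_6$&\id{12,4}&$[0;2^3,3]$&$[0;2^3,3]$&$[2;-]$&$\h_{11}$&$\Z^4$\\
$\Z_3\times\Z_2^2$&\id{12,5}&$[0;2,6^2]$&$[0;2,6^2]$&$[2;-]$&$\h_{20},\h_{10},\h_{01},\h_{02}$&$\Z^4$\\
$\Z_3\rtimes\Z_4$&\id{12,1}&$[0;3,4^2]$&$[0;3,4^2]$&$[2;-]$&$\h_{11}$&$\Z^4$\\
$\Z_{10}$&\id{10,2}&$[0;2,5,10]$&$[0;2,5,10]$&$[2;-]$&$\h_{20},\h_{11},\h_{02}$&$\Z^4$\\
$\D_4$&\id{8,3}&$[0;2^3,4]$&$[0;2^3,4]$&$[2;-]$&$\h_{11}$&$\Z_2^2\times\Z^4$\\
$\Z_8$&\id{8,1}&$[0;2,8^2]$&$[0;2,8^2]$&$[2;-]$&$\h_{20},\h_{02}$&$\Z_2^2\times\Z^4$\\
$Q$&\id{8,4}&$[0;4^3]$&$[0;4^3]$&$[2;-]$&$\h_{11}$&$\Z_2^4\times\Z^4$\\
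$\Sy_3$&\id{6,1}&$[0;2^2,3^2]$&$[0;2^2,3^2]$&$[2;-]$&$\h_{11}$&$\Z_3^2\times\Z^4$\\
$\Z_6$&\id{6,2}&$[0;2^2,3^2]$&$[0;2^2,3^2]$&$[2;-]$&$\h_{22}$&$\Z^4$\\
$\Z_6$&\id{6,2}&$[0;2^2,3^2]$&$[0;3,6^2]$&$[2;-]$&$\h_{11}$&$\Z_3\times\Z^4$\\
$\Z_6$&\id{6,2}&$[0;3,6^2]$&$[0;3,6^2]$&$[2;-]$&$\h_{20},\h_{02}$&$\Z_3^2\times\Z^4$\\
$\Z_5$&\id{5,1}&$[0;5^3]$&$[0;5^3]$&$[2;-]$&$\h_{20},\h_{11},\h_{02}$&$\Z_5^2\times\Z^4$\\
$\Z_2^2$&\id{4,2}&$[0;2^5]$&$[0;2^5]$&$[2;-]$&$\h_{22},\h_{11}$&$\Z_2^4\times\Z^4$\\
$\Z_4$&\id{4,1}&$[0;2^2,4^2]$&$[0;2^2,4^2]$&$[2;-]$&$\h_{22}$&$\Z_2^4\times\Z^4$\\
$\Z_3$&\id{3,1}&$[0;3^4]$&$[0;3^4]$&$[2;-]$&$\h_{22}$&$\Z_3^4\times\Z^4$\\
$\Z_2$&\id{2,1}&$[1;2^2]$&$[1;2^2]$&$[2;-]$&$(6,8,4,19,26)$&$\Z^8$\\
$\Z_2$&\id{2,1}&$[0;2^6]$&$[1;2^2]$&$[2;-]$&$(6,7,3,17,24)$&$\Z_2^4\times\Z^6$\\
$\Z_2$&\id{2,1}&$[0;2^6]$&$[0;2^6]$&$[2;-]$&$\h_{44}$&$\Z_2^8\times\Z^4$\\
$\{1\}$&\id{1,1}&$[2;-]$&$[2;-]$&$[2;-]$&$(8,12,6,27,36)$&$\Z^{12}$\\[2mm]
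\caption{The classification.}\label{tab1}
\end{longtable}}

Exponents in a type indicate repetition. The group $\D_k$ is dihedral of order $2k$, $Q$ is the quaternion group and $\Z_8\rtimes\Z_2$ is semidihedral. In $\Z_3\rtimes\D_4$ the kernel of the action is a four-group. The Small Groups identifiers are given only for comparison with \cite{FG}.

The proof rests on three observations. Put $n_i:=g(C_i)-1$.
\begin{itemize}
\item The branching orders on $C_i$ divide $\lcm(n_j,n_k)$, and not only the product $n_jn_k$ as in \cite{FG}. With Hurwitz' formula this gives $\gcd(n_j,n_k)\leq2$, and if all $n_i\geq3$ only $\Al_5$ remains.
\item A factor of genus three carries a free involution and is therefore hyperelliptic. So in all other cases $G$ is controlled by the symmetries of six or eight points of $\mathbb P^1$.
\item $H_1(X,\Z)$ differs from an explicit fibre product of abelian groups by a term coming from the Schur multiplier of $G$. This term can be read off from the involutions with fixed points.
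\end{itemize}

Several ingredients have predecessors. The types with rational quotient in Lemma \ref{types} and in Step 1 of Proposition \ref{groups} belong to the list \cite[Proposition 1.4]{BCG08}. D\v zambi\'c and Thillaisundaram \cite{DT} use that list and Broughton's tables to show by hand that there are no analogous regular varieties of dimension at least four. They also compare a stabilizer with a single other factor \cite[Lemma 3.3]{DT}, and they exclude factors of genus two when $q_1=0$ \cite[Proposition 4.2]{DT}. For surfaces with abelian group, $H_1$ was studied in \cite{BC04,Sha}. The Schur multiplier as an obstruction group for actions on curves appears in \cite{Dol}. It is applied to surfaces isogenous to a product by Catanese, Keum, Kim and Lee \cite[Section 2]{CKKL}, who use the same five-term sequence as we do and prove Lemma \ref{double}\,i) for rational quotients.

No result of \cite{FG} is used. Besides textbook facts on group cohomology and on the small groups named in the paper, we quote Riemann's existence theorem, the Chevalley--Weil formula, the list of finite subgroups of $\PGL$, and the classical list of group actions in genus two.

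Section \ref{basics} contains the restrictions on genera and types, and Section \ref{low} deals with curves of genus two and three. In Section \ref{inv} we express the invariants in terms of generating vectors. The groups are found in Section \ref{sgroups}, and Section \ref{vectors} completes the proof.

\section{Basics on the Genera and the Types}\label{basics}

To a \textit{type} $T=[g';m_1,\ldots,m_r]$, with \textit{periods} $m_j\geq2$ in any order, we attach
\begin{gather*}
\Gamma:=\Big\langle a_1,b_1,\ldots,a_{g'},b_{g'},c_1,\ldots,c_r\ \Big|\ c_j^{m_j},\ \prod_l[a_l,b_l]\prod_j c_j\Big\rangle,\\
\Theta(T):=2g'-2+\sum_j\Big(1-\frac1{m_j}\Big).
\end{gather*}
The type is \textit{triangular} if $g'=0$ and $r=3$. A \textit{generating vector} of type $T$ is the list of the images of the generators under a surjection $\theta\colon\Gamma\to G$ such that $h_j:=\theta(c_j)$ has order $m_j$. We call the $h_j$ its \textit{entries}.

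Riemann's existence theorem (see \cite[Section 2]{Bro}) says the following. Each faithful action of $G$ on a curve $C$ of genus at least two is of the form $C=\mathbb H/\ker\theta$, where $\Gamma$ is realized as a Fuchsian group. Conversely each generating vector with $\Theta(T)>0$ defines a family of such actions. One has $g(C/G)=g'$ and $2g(C)-2=|G|\,\Theta(T)$, and the non-trivial stabilizers are the conjugates of the groups $\langle h_j\rangle$.

From now on $X$ is as in Theorem \ref{main} and $\{i,j,k\}=\{1,2,3\}$. The data of $C_i$ are denoted by $T_i,g_i',\Gamma_i,\theta_i$, and $V_i$ is the generating vector. We write $I_i$ for the set of conjugacy classes of involutions having fixed points on $C_i$.

The product of the curves has $(\chi,K^3,e)=n_1n_2n_3\cdot(-1,48,-8)$, and these numbers are multiplicative in unramified coverings. So $\chi(\mathcal O_X)=-1$ gives $K_X^3=48$ and $e(X)=-8$, and is equivalent to the first of the equations
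\begin{equation}\label{order}
|G|=n_1n_2n_3,\qquad \Theta(T_i)=\frac{2}{n_jn_k}.
\end{equation}

\begin{lemma}\label{key}\
\begin{itemize}
\item[i)] Every period of $T_i$ divides $\lcm(n_j,n_k)$.
\item[ii)] $\gcd(n_j,n_k)\leq2$.
\item[iii)] A prime $p$ divides $n_i$ if and only if some element of order $p$ has fixed points on both $C_j$ and $C_k$.
\item[iv)] If $n_i$ is even, some class lies in $I_j\cap I_k$ and not in $I_i$. In particular $G$ has at least as many classes of involutions as there are even $n_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The order of a group acting freely on $C_j$ divides $n_j$.

i) Let $Z\neq1$ be a $p$-subgroup of a stabilizer on $C_i$. It is cyclic, and its unique subgroup of order $p$ acts freely on $C_j$ or on $C_k$. Then $Z$ acts freely on the same curve, so $|Z|$ divides $n_j$ or $n_k$.

ii) By i), the number $\lcm(n_j,n_k)\,\Theta(T_i)=2/\gcd(n_j,n_k)$ is an integer.

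iii) Such an element acts freely on $C_i$, so $p\mid n_i$. If there is none, a Sylow $p$-subgroup acts freely on $C_j\times C_k$. Its order then divides $\chi(\mathcal O_{C_j\times C_k})=|G|/n_i$, so $p\nmid n_i$.

iv) Take $p=2$ in iii).
\end{proof}

\begin{lemma}\label{types}
Either $T_i$ is triangular and $n_jn_k\notin\{1,2,3,4,6\}$, or $T_i$ is in the following list.
\[
\begin{array}{c|l@{\qquad}c|l}
n_jn_k&T_i&n_jn_k&T_i\\ \hline
1&[2;-]&6&[0;2^3,6],\ [0;2^2,3^2],\ [0;3,6^2]\\
2&[0;2^6],\ [1;2^2]&8&[0;2^3,4]\\
3&[0;3^4],\ [1;3]&12&[0;2^3,3]\\
4&[0;2^5],\ [0;2^2,4^2],\ [1;2]&&
\end{array}
\]
\end{lemma}

\begin{proof}
The periods divide $n_jn_k=2/\Theta(T_i)$. This gives at once the types with $n_jn_k\leq4$ and the triangular type with $n_jn_k=6$. A non-triangular type with $0<\Theta<1/2$ is $[0;2^3,m]$, or $[0;2^2,3,m]$ with $3\leq m\leq5$. In the first case $m$ divides $2/\Theta=4m/(m-2)$, so $m\in\{3,4,6\}$. In the second, $2/\Theta$ is an integer only for $m=3$.
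\end{proof}

If $|G|$ is three times a power of two, the action on the cosets of a Sylow $2$-subgroup gives a homomorphism $G\to\Sy_3$ with transitive image. We call an element \textit{odd} if it maps to a transposition.

\begin{lemma}\label{parity}
Suppose that $g_i'=0$.
\begin{itemize}
\item[i)] If $|G|$ is three times a power of two and $3\mid n_i$, then the number of odd entries of $V_i$ is even and at least four.
\item[ii)] Under a surjection $G\to\Z_2^2$, at least two of the three non-zero elements occur as images of entries of $V_i$, and the three multiplicities have the same parity.
\item[iii)] Five non-zero vectors spanning $\Z_2^3$ with sum zero consist of a \emph{line} $\ell$ (three non-zero vectors with sum zero) and a vector $p\notin\ell$ taken twice.
\end{itemize}
\end{lemma}

\begin{proof}
The entries generate $G$ and have product $1$, which gives ii). In i) the periods are powers of two, so the non-trivial images in $\Sy_3$ are transpositions, and two transpositions with product $1$ do not act transitively. In iii) the vectors cannot be distinct: all seven non-zero vectors have sum zero, so the two missing ones would be equal.
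\end{proof}

We write $\D_k=\langle s,t\rangle$ with reflections $s,t$, and put $r:=st$ and, for even $k$, $z:=r^{k/2}$. This includes $\D_2=\Z_2^2$ and $\D_3=\Sy_3$. For even $k$ the classes of involutions are those of $s,t,z$. The non-zero elements of the abelianization are the images of $s,t,r$. The element $z$ has the same image as $r$ for $k=2,6$, and image zero for $k=4$. Part ii) thus shows:
\begin{equation}\label{D4}
\text{if $G=\D_4$ and $T_i=[0;2^5]$, then $I_i=\{s,t,z\}$.}
\end{equation}
In $\Sy_4$ we denote a transposition by $t$ and a double transposition by $z$. In a product $H\times\Z_2$ the generator of the second factor is $w$.

\section{Galois coverings of genus two and three}\label{low}

Let $G$ act faithfully on $C$ and put $W:=H^0(C,\Omega^1_C)$. We write $\langle U,W\rangle:=\dim\Hom_G(U,W)$. If $h$ has the eigenvalues $e^{2\pi\sqrt{-1}\,x}$ on $U$, with $0\leq x<1$, let $\mathrm{age}_U(h)$ be the sum of the numbers $x$. For a real representation this is half the codimension of the fixed space of $h$. The formula of Chevalley and Weil \cite{CW} states that for irreducible $U$
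\begin{equation}\label{CW}
\langle U,W\rangle=(g'-1)\dim U+\sum_j\mathrm{age}_U(h_j)+\langle U,1\rangle .
\end{equation}
We also need the group $M:=\ker(\Gamma^{\ab}\to G^{\ab})$, where
\begin{equation}\label{Gab}
\Gamma^{\ab}=\Z^{2g'}\times(\Z_{m_1}\times\dots\times\Z_{m_r})/\langle(1,\ldots,1)\rangle .
\end{equation}

\subsection{Genus two}
The following list comes from the finite subgroups of $\PGL$ preserving six points.

\begin{theorem}[{\cite{Bol}, \cite[Table 4]{Bro}}]\label{bolza}
The pairs $(G,T)$ of faithful actions on curves of genus two are those of Table \ref{tab2}.
\end{theorem}

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.2}
$\begin{array}[t]{lllll}
G&T&\text{entries}&W&M\\ \hline
\{1\}&[2;-]&-&1+1&\Z^4\\
\Z_2&[1;2^2]&1,1&1+\chi&\Z^2\\
\Z_2&[0;2^6]&1,\ldots,1&2\chi&\Z_2^4\\
\Z_3&[0;3^4]&1,1,2,2&\chi+\chi^2&\Z_3^2\\
\Z_4&[0;2^2,4^2]&2,2,1,3&\chi+\chi^3&\Z_2^2\\
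\Z_5&[0;5^3]&2,4,4&\chi+\chi^2&\Z_5\\
\Z_6&[0;2^2,3^2]&3,3,2,4&\chi+\chi^5&0\\
\Z_6&[0;3,6^2]&2,5,5&\chi+\chi^2&\Z_3\\
\Z_8&[0;2,8^2]&4,5,7&\chi+\chi^3&\Z_2\\
\Z_{10}&[0;2,5,10]&5,6,9&\chi+\chi^3&0\\
\Z_2^2&[0;2^5]&s,t,z,z,z&\chi_s+\chi_t&\Z_2^2\\
\Z_3\times\Z_2^2&[0;2,6^2]&(0,z),(1,s),(2,t)&\chi\chi_t+\chi^2\chi_s&0
\end{array}
\quad
\begin{array}[t]{lll}
G&T&M\\ \hline
\Sy_3&[0;2^2,3^2]&\Z_3\\
\D_4&[0;2^3,4]&\Z_2\\
Q&[0;4^3]&\Z_2^2\\
\D_6&[0;2^3,3]&0\\
\Z_3\rtimes\Z_4&[0;3,4^2]&0\\
\SL&[0;3^2,4]&0\\
\Z_8\rtimes\Z_2&[0;2,4,8]&\Z_2\\
\Z_3\rtimes\D_4&[0;2,4,6]&0\\
\GL&[0;2,3,8]&0
\end{array}$
\medskip
\caption{Actions in genus two.}\label{tab2}
\end{table}

We have added $M$, computed from \eqref{Gab}. For abelian $G$, the orders of the entries and the conditions on a generating vector determine the entries up to permutation and $\Aut(G)$, and $W$ follows from \eqref{CW}. Here $\chi$ is the character $1\mapsto e^{2\pi\sqrt{-1}/n}$ of $\Z_n$, and $\chi_x$ is the character of $\Z_2^2$ with kernel $\langle x\rangle$. So the representations which occur are exactly the images under $\Aut(G)$ of those listed.

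\begin{remark}\label{nonab}
For non-abelian $G$ the faithful two-dimensional representation $W$ is irreducible. The first five groups have only one such representation, so it is self-dual. The group $\SL$ has three. By the line for $\Z_3$, its elements of order three have determinant one on $W$, and this selects the self-dual one. The last three groups have exactly two, which are complex conjugate. Both occur, because $C$ may be replaced by the conjugate curve.
\end{remark}

\subsection{Genus three}

\begin{lemma}\label{three}
If $n_i=2$, then $C_i$ is hyperelliptic and the following hold.
\begin{itemize}
\item[i)] $|G|$ divides $32$ or $48$.
\item[ii)] If the centre of $G$ lies in $[G,G]$, then $G$ embeds in $\PGL$.
\item[iii)] If $G$ is generated by involutions, then $G=H$ or $G=H\times\langle\tau\rangle$, where $\tau$ is the hyperelliptic involution and $H$ is one of $\Z_2,\Z_2^2,\Sy_3,\D_4,\Sy_4$.
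\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{key}\,iv) an involution of $G$ acts freely on $C_i$. So $C_i$ is an unramified double cover of a curve $y^2=f(x)$ of genus two. Such a cover is given by $y_1^2=f_1$, $y_2^2=f_2$, where $f=f_1f_2$ with degrees $2$ and $4$. It is a double cover of the conic $y_1^2=f_1$, hence hyperelliptic. The image $\overline G$ of $G$ in $\PGL$ has even order and preserves the set $B$ of eight branch points. The kernel of $G\to\overline G$ lies in the central subgroup $\langle\tau\rangle$ of $\Aut(C_i)$.

i) An element of order $m>1$ of $\overline G$ fixes two points and has all other orbits of length $m$, so $m$ divides $8$, $7$ or $6$. If $m=7$, exactly one of the fixed points is in $B$. But then $\overline G=\D_7$, which exchanges them. So $\overline G$ is $\Al_4$, $\Sy_4$, or a cyclic or dihedral group of order dividing $16$ or $12$.

ii) The involution $\tau$ acts as $-1$ on the three-dimensional space $W$. It has determinant $-1$, so it is not in $[G,G]$ and therefore not in $G$.

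iii) The determinant on $W$ takes only the values $\pm1$. Hence $\langle G,\tau\rangle=H\times\langle\tau\rangle$, with $H\cong\overline G$ its kernel. The stabilizer of a Weierstrass point is cyclic and contains $\tau$, so the stabilizers in $\overline G$ of the points of $B$ have odd order. Consequently $16\nmid|\overline G|$, and $\overline G$ has no element of order six. As $\overline G$ is generated by involutions, the five listed groups remain.
\end{proof}

\section{Invariants in terms of Generating Vectors}\label{inv}

\subsection{Hodge numbers}
Let $W_i:=H^0(C_i,\Omega^1_{C_i})$. The cohomology of $X$ is the invariant part of that of the product. K\"unneth's formula gives the first line below, and $\chi(\mathcal O_X)=-1$, $e(X)=-8$ give the second:
\begin{equation}\label{hodge}
\begin{gathered}
q_1=\sum_i g_i',\qquad q_2=\sum_{i<j}\langle W_i,\overline{W_j}\rangle,\qquad h^{1,1}=3+2\sum_{i<j}\langle W_i,W_j\rangle,\\
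p_g=2-q_1+q_2,\qquad h^{1,2}=3-q_1+q_2+h^{1,1}.
\end{gathered}
\end{equation}
If all characters of $G$ are real, this becomes
\begin{equation}\label{real}
\h(X)=(2-q_1+q_2,\ q_2,\ q_1,\ 3+2q_2,\ 6-q_1+3q_2).
\end{equation}

\subsection{The first homology group}
The fibre product $\pi$ of $\Gamma_1,\Gamma_2,\Gamma_3$ over $G$ acts freely on $\mathbb H^3$ with quotient $X$, so $H_1(X,\Z)=\pi^{\ab}$. Since $\theta_i$ maps $[\Gamma_i,\Gamma_i]$ onto $[G,G]$, the image of $\pi$ in $\prod\Gamma_i^{\ab}$ is
\[
P:=\Gamma_1^{\ab}\times_{G^{\ab}}\Gamma_2^{\ab}\times_{G^{\ab}}\Gamma_3^{\ab}.
\]
Its torsion subgroup $P_0$ is the fibre product of the torsion subgroups. For $A=\C^*$ or $\Z_2$ put
\begin{gather*}
B_i(A):=\ker\big(\theta_i^*\colon H^2(G,A)\to H^2(\Gamma_i,A)\big),\\
R(A):=\{(\xi_1,\xi_2,\xi_3)\mid \xi_i\in B_i(A),\ \xi_1+\xi_2+\xi_3=0\}.
\end{gather*}
We abbreviate $B_i:=B_i(\C^*)$ and $R:=R(\C^*)$.

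\begin{proposition}\label{seq}
For $A=\C^*$ there is an exact sequence
\[
0\to\Hom(P,A)\to\Hom(\pi,A)\to R(A)\to0 .
\]
The same holds for $A=\Z_2$ if all $\Gamma_i^{\ab}$ are elementary abelian $2$-groups.
\end{proposition}

\begin{proof}
Let $\Pi_i:=\ker\theta_i$. By the five-term exact sequence \cite{HS}, the transgression
\[
d_i\colon\Hom(\Pi_i,A)^G\to H^2(G,A)
\]
has image $B_i(A)$, and its kernel consists of the homomorphisms that extend to $\Gamma_i$. The group $\pi$ is an extension of $G$ by $\Pi_1\times\Pi_2\times\Pi_3$. By naturality under the projections $\pi\to\Gamma_i$, its transgression is $d_1+d_2+d_3$. Therefore $\psi\mapsto(d_i(\psi|_{\Pi_i}))_i$ maps $\Hom(\pi,A)$ onto $R(A)$.

The restrictions $\psi|_{\Pi_i}$ determine $\psi$ up to a homomorphism $G\to A$. So the kernel consists of those $\psi$ which extend to $\prod\Gamma_i$. Under either hypothesis these are the $\psi$ which factor through $P$.
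\end{proof}

As $R$ is finite, $H_1(X,\Z)=\Z^{2q_1}\times F$ with $F$ finite, and the character group $\widehat F$ contains $\widehat{P_0}$ with quotient $R$.

To find $R$ we use double covers. A class $\varepsilon\in H^2(G,\Z_2)$ is a central extension of $G$ by $\Z_2$. For an involution $x$ put $\varepsilon(x):=1$ if its lifts have order four, and $\varepsilon(x):=0$ otherwise. The squaring map of $\C^*$ gives, for any group, an exact sequence
\begin{equation}\label{kummer}
\Hom(-,\C^*)\xrightarrow{\ \delta\ }H^2(-,\Z_2)\longrightarrow H^2(-,\C^*)\xrightarrow{\ 2\ }H^2(-,\C^*),
\end{equation}
and $(\delta\nu)(x)=1$ if and only if $\nu(x)=-1$.

\begin{lemma}\label{double}
Let $\theta\colon\Gamma\to G$ have a type with an even period, and let $\varepsilon\in H^2(G,\Z_2)$. For even $m_j$ put $\iota_j:=h_j^{m_j/2}$. Let $J$ be the set of those $j$ for which the power of two dividing $m_j$ is largest.
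\begin{itemize}
\item[i)] $\theta^*\varepsilon=0$ if and only if $\varepsilon(\iota_j)=0$ for all even $m_j$.
\item[ii)] $\theta^*\varepsilon=\delta\nu$ if and only if $\nu(c_j)^{m_j/2}=(-1)^{\varepsilon(\iota_j)}$ for all even $m_j$.
\item[iii)] $\varepsilon$ maps to zero in $H^2(\Gamma,\C^*)$ if and only if $\sigma(\varepsilon):=\sum_{j\in J}\varepsilon(\iota_j)\in\Z_2$ vanishes. In this case there is a character $\nu$ as in ii) whose order is a power of two.
\end{itemize}
\end{lemma}

\begin{proof}
A double cover of $\Gamma$ splits if and only if all the involutions $c_j^{m_j/2}$ lift to involutions. Indeed, in that case each $c_j$ has a lift of order $m_j$, and the long relation can be corrected by changing the lift of one $c_j$ of even order. Applied to $\theta^*\varepsilon$ and to $\theta^*\varepsilon-\delta\nu$, this gives i) and ii).

For iii) we need, by ii) and \eqref{kummer}, $m_j$-th roots of unity $\nu(c_j)$ with product $1$ which satisfy ii). Passing to their $2$-primary parts, we may take them of order a power of two. Let $2^a$ be the largest power of two dividing a period. For any choice satisfying ii), the $2^{a-1}$-th power of the product is $(-1)^{\sigma(\varepsilon)}$. So $\sigma(\varepsilon)=0$ is necessary. If it holds, we divide one $\nu(c_j)$ with $j\in J$ by the product, and this preserves ii).
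\end{proof}

We recall the Schur multipliers that we need (see \cite{Kar}). A class in $H^2(G,\C^*)$ is zero if it is zero on all Sylow subgroups. The multiplier is trivial for cyclic, quaternion and semidihedral groups, and it is $\Z_2$ for the rotation groups
\begin{equation}\label{rot}
\Z_2^2,\quad \D_4,\quad \D_6,\quad \Sy_4,\quad \Al_5 .
\end{equation}
Moreover $H^2(H\times\Z_2,\C^*)=H^2(H,\C^*)\times\Hom(H,\Z_2)$.

For a group in \eqref{rot}, let $\varepsilon_0$ be the class of its preimage in $\mathrm{SU}(2)$. Then $\varepsilon_0(x)=1$ for every involution $x$. No character equals $-1$ on all three involutions of a four-group, so $\varepsilon_0$ maps to the generator of the multiplier.

\begin{corollary}\label{rules}\
\begin{itemize}
\item[i)] If $G$ is in \eqref{rot} and $T_i$ has an even period, then $B_i=0$ if and only if $|J|$ is odd. If $g(C_i)=2$, then $B_i=0$ for every $G$.
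\item[ii)] If two of the $B_i$ vanish, then $H_1(X,\Z)=P$.
\item[iii)] Let $G$ be in \eqref{rot}, let $B_k=0$, and let $T_i,T_j$ both have an even period and $|J|$ even. Choose characters $\nu_i,\nu_j$ for $\varepsilon_0$ as in Lemma \ref{double}\,iii), and put $\nu:=\nu_i\nu_j|_{P_0}$. If $\nu=1$, then $F\cong P_0\times\Z_2$. If the order $m$ of $\nu$ is the exponent of the $2$-part of $P_0$, then $F$ arises from $P_0$ by replacing a direct factor $\Z_m$ by $\Z_{2m}$.
\item[iv)] If all $\Gamma_i^{\ab}$ are elementary abelian $2$-groups, $P\cong\Z_2^\alpha$, $R\cong\Z_2^\beta$ and $R(\Z_2)\cong\Z_2^\gamma$, then $H_1(X,\Z)\cong\Z_2^{\alpha-\beta+2\gamma}\times\Z_4^{\beta-\gamma}$.
\end{itemize}
\end{corollary}

\begin{proof}
i) We have $\sigma(\varepsilon_0)=|J|$ modulo $2$. In genus two it suffices to treat the Sylow subgroups. By Table \ref{tab2} these have trivial multiplier, except for $\Z_2^2$ with $|J|=5$ and $\D_4$ with $|J|=1$.

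ii) Here $R=0$.

iii) Here $R=\Z_2$. Represent $\varepsilon_0$ by a normalized cocycle $f$ with values $\pm1$. Since $\theta_i^*\varepsilon_0=\delta\nu_i$, there is a function $\varphi_i\colon\Gamma_i\to\C^*$ with square $\nu_i$ and coboundary $\theta_i^*f$, and similarly for $j$. On $\pi$ the function $\psi:=\varphi_i\varphi_j$ has coboundary $f^2=1$, so it is a character. Its restriction to $\Pi_i$ transgresses to the class of $f$, so $\psi$ maps to the generator of $R$. Thus $\widehat F$ is generated by $\widehat{P_0}$ and an element outside $\widehat{P_0}$ with square $\nu$. Finally, an element of maximal order in a finite abelian $2$-group generates a direct factor.

iv) The group has order $2^{\alpha+\beta}$, exponent at most four and rank $\alpha+\gamma$.
\end{proof}

\section{Determination of the Groups}\label{sgroups}

\begin{remark}\label{246}
Let $G=\Sy_4\times\Z_2$ and $n_i=2$. Then $T_i$ is triangular with $\Theta=1/12$. The image of $V_i$ generates $\Sy_3$, so two entries are odd, of order $2$ or $4$, and the third has order $3$ or $6$. Hence $T_i=[0;2,4,6]$, and $I_i$ is $\{t,z,w\}$ or $\{tw,z,w\}$.
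\end{remark}

\begin{proposition}\label{groups}
Let $n_1\leq n_2\leq n_3$. Then $n_1=n_2=1$, or we are in one of the cases
\[
\begin{array}{c|ccccc}
(n_1,n_2,n_3)&(1,2,2)&(1,2,3)&(1,2,4)&(1,2,6)&(1,3,4)\\
G&\Z_2^2&\Sy_3&\D_4&\D_6&\D_6\\ \hline
(n_1,n_2,n_3)&(2,2,2)&(2,2,4)&(2,2,12)&(2,3,4)&(3,4,5)\\
G&\Z_2^3&\D_4\times\Z_2&\Sy_4\times\Z_2&\Sy_4&\Al_5
\end{array}
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: all $n_i\geq3$.} By Lemma \ref{key}\,ii), at most one $n_i$ is divisible by $3$ and at most one by $4$. So we may renumber so that $n_3$ has a prime factor $p\geq5$. Then $n_2n_3$ and $n_1n_3$ are multiples of $p$ and at least $15$. Their ratio is not $1$, $2$ or $1/2$, again by Lemma \ref{key}\,ii).

The types $T_1,T_2$ are triangular with $\Theta<1/6$. So they have the form $[0;2,3,m]$, $[0;2,4,m]$, $[0;2,5,m]$ or $[0;3,3,m]$, and $2/\Theta$ is respectively
\[
\frac{12m}{m-6},\qquad\frac{8m}{m-4},\qquad\frac{20m}{3m-10},\qquad\frac{6m}{m-3}.
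\]
This number is a multiple of $m$. The solutions which are at least $15$ and have a prime factor $p\geq5$ are
\[
\begin{array}{c|ccccc}
T&[0;2,5^2]&[0;2,4,5]&[0;3^2,5]&[0;2,3,10]&[0;2,3,7]\\ \hline
2/\Theta&20&40&15&30&84\\
\Gamma^{\ab}&\Z_5&\Z_2&\Z_3&\Z_2&0
\end{array}
\]
By the condition on the ratio we may assume that $T_1$ is the first or second type and $T_2$ the third or fourth. Thus $p=5$, and $|G|=(n_2n_3)(n_1n_3)/n_3$ divides $240$.

Either $G$ is perfect, or $[G,G]$ has index two and acts with types $[0;2,5^2]$ and $[0;3^2,5]$, in which case $[G,G]$ is perfect. So $G$ is not solvable. The only non-abelian simple group of order dividing $240$ is $\Al_5$, so the quotient of $G$ by its solvable radical is $\Al_5$ or $\Sy_5$. Neither has elements of order $10$, and the triangle group $(2,3,2)$ is solvable. Hence this quotient is an image of the triangle group $(3,3,5)$ or $(2,3,5)$, and it is $\Al_5$.

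The triangle group $(2,2,5)$ and those with all orders at most three are solvable. So the image of $V_1$ in $\Al_5$ shows that $T_1\neq[0;2,4,5]$. Likewise $T_3$, whose periods are prime to $5$, is not triangular. Therefore $n_2n_3=20$ and $n_1n_2\leq12$. We get $(n_1,n_2,n_3)=(3,4,5)$ and $G=\Al_5$, with types $[0;2,5^2]$, $[0;3^2,5]$, $[0;2^3,3]$.

\smallskip
In the remaining steps $n_1\leq2\leq n_2$. By Theorem \ref{bolza} and Lemma \ref{three}\,i), $|G|$ divides $32$ or $48$.

\smallskip
\textbf{Step 2: $n_1=n_2=2$.} The periods of $T_3$ equal $2$, and $|I_3|\geq2$, by Lemma \ref{key}. Hence $T_3=[0;2^5]$ and Lemma \ref{three}\,iii) applies. As $|G|\geq8$, we only have to exclude $\D_4$, $\Sy_4$ and $\Sy_3\times\Z_2$. For $\D_4$ all three types are $[0;2^5]$, and by \eqref{D4} the action is not free. For $\Sy_4$ all $n_i$ are even, but there are only two classes of involutions. For $\Sy_3\times\Z_2$ the central involution is hyperelliptic on both $C_1$ and $C_2$, which contradicts Lemma \ref{key}\,iii) because $n_3=3$.

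\smallskip
\textbf{Step 3: $n_1=1$, $n_2=2$.} The four groups of order greater than $12$ in Table \ref{tab2} have their centre in the commutator subgroup and do not embed in $\PGL$. By Lemma \ref{three}, $n_3\in\{2,3,4,6\}$.

If $n_3=3$, then $T_2$ is $[0;3^4]$ or $[1;3]$, which excludes $\Z_6$. Otherwise $G$ has at least two classes of involutions, so it is $\Z_2^2$, $\D_4$, $\D_6$ or $\Z_3\times\Z_2^2$. For the last group a generating vector with $g'=0$ needs three even periods and two periods divisible by $3$. None of the three candidates for $T_2$ has this property.

\smallskip
\textbf{Step 4: $n_1\leq2$, $n_2\geq3$.} Since $\gcd(n_2,n_3)\leq2$, one of these two numbers, say $n_i$, is $3$ or $6$, and the other, $n_j$, is a power of two. If $n_1n_j\geq8$, Lemmas \ref{types} and \ref{parity}\,i) show:
\begin{equation}\label{odd}
n_1n_j=8,\qquad T_i=[0;2^3,4],\qquad\text{all entries of $V_i$ are odd.}
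\end{equation}
This leaves six triples.

For $(1,3,4)$, the three groups of order $12$ in Table \ref{tab2} have commutator subgroups of odd order, so $T_2\neq[1;2]$. By Lemma \ref{parity}\,i), $V_2$ contains an odd involution. Hence $G=\D_6$.

Next consider $(1,3,8)$, $(1,6,8)$ and $(1,4,6)$. In $\SL$ and $\GL$ the elements of order four lie in the normal subgroup $Q$ and are not odd, and $\SL$ has only one involution. So \eqref{odd} and Lemma \ref{key}\,iv) leave only $G=\Z_3\rtimes\D_4$. For $(1,3,8)$ the type $T_3$ is $[0;3^4]$ or $[1;3]$, which would make $G/\Z_3$ abelian. For $(1,4,6)$ the entries of $V_2$ map to generators of $\D_4$ of order at most two, so $s,t\in I_2$. Then $I_3\subseteq\{z\}$ by Lemma \ref{key}\,iii), and each of the three candidates for $T_3$ would make $G/\langle z\rangle$ abelian. Both conclusions are false.

For $(2,3,4)$ and $(2,4,6)$, the group is generated by involutions by \eqref{odd}. So it is $\Sy_4$, respectively $\Sy_4\times\Z_2$. In the second case $t,tw\in I_3$, because three odd involutions of $V_3$ generate $G$. The periods of $T_2$ divide $6$, so the odd entries of $V_2$ are involutions. There are at least two of them, so $T_2$ is not triangular and equals $[0;2^3,3]$. Lemma \ref{parity}\,ii) gives $t,tw\in I_2$. By Remark \ref{246} the action is not free.
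\end{proof}

\section{The Generating Vectors and the Proof of the Theorem}\label{vectors}

We go through the cases of Proposition \ref{groups}. The formulas of Section \ref{inv} involve only the types and the conjugacy classes of the entries. So it suffices to determine these up to permutation and $\Aut(G)$, and to exhibit generating vectors. In each triple of types below, every odd prime is prime to all periods of one of the types. The action is therefore free if and only if $I_1\cap I_2\cap I_3=\emptyset$.

\subsection{Two factors of genus two}\label{s1}
Here $T_3=[2;-]$, so $G$ acts freely on $C_3$. Each group of Table \ref{tab2} is generated by two elements $x,y$ and has the generating vector $(x,1,y,1)$ of this type. Hence any two actions of the same group in genus two occur on $C_1$ and $C_2$. Since $\Gamma_3^{\ab}=\Z^4$ is free, Corollary \ref{rules}\,i), ii) gives
\[
H_1(X,\Z)=P\cong M_1\times M_2\times\Z^4 .
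\]

By \eqref{CW}, $W_3$ is the sum of the regular and the trivial representation. With $u:=\langle W_1,\overline{W_2}\rangle$ and $v:=\langle W_1,W_2\rangle$, formula \eqref{hodge} gives
\[
q_1=2+g_1'+g_2',\qquad q_2=q_1+2+u,\qquad h^{1,1}=2q_1+7+2v .
\]
For $g_1'=g_2'=0$ this means $\h(X)=\h_{uv}$. For non-abelian $G$, Remark \ref{nonab} gives $(u,v)=(1,1)$ in the self-dual cases, and $(1,0)$, $(0,1)$ otherwise. For abelian $G$ we count common characters in Table \ref{tab2}, letting $\Aut(G)$ act on $W_2$:
\[
\begin{array}{l|l}
G&(u,v)\\ \hline
\{1\};\ \Z_2\text{ with }g_1'=g_2'=0&(4,4)\\
\Z_2\text{ otherwise};\ \Z_3;\ \Z_4;\ \Z_6\text{ with }[0;2^2,3^2]\text{ twice}&(2,2)\\
\Z_6\text{ with }T_1\neq T_2&(1,1)\\
\Z_8;\ \Z_6\text{ with }[0;3,6^2]\text{ twice}&(2,0),(0,2)\\
\Z_5;\ \Z_{10}&(2,0),(1,1),(0,2)\\
\Z_2^2&(2,2),(1,1)\\
\Z_3\times\Z_2^2&(2,0),(1,0),(0,1),(0,2)
\end{array}
\]
This gives the $36$ tuples in the last block of Table \ref{tab1}.

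\subsection{One factor of genus two}\label{s2}
Now $G$ is dihedral and $T_1$ is given by Table \ref{tab2}. By Lemma \ref{key}\,iii), $G$ acts freely on $C_2\times C_3$. So the condition is $I_2\cap I_3=\emptyset$, and $V_1$ is arbitrary. We claim that the possibilities are as follows.
\[
\begin{array}{c|l|l|l|l|l}
&G&V_2&V_3&P_0&F\\ \hline
1&\Z_2^2&(s,s,z,z,z,z)&(s,1;t,t)&\Z_2^6&\Z_2^5\times\Z_4\\
2&\Z_2^2&(t,1;s,s)&(s,1;t,t)&\Z_2^2&\Z_2^3\\
3&\D_4&(s,s,r,r^{-1})&(s,1;t,t)&\Z_2^2\times\Z_4&\Z_2^2\times\Z_8\\
4&\D_6&(s,sr^2,r,z)&(s,1;t,t)&\Z_2^2&\Z_2\times\Z_4\\
5&\Sy_3&(s,t;r^{-2})&(s,s,s,s,t,t)&\Z_3\times\Z_2^4&P_0\\
6&\Sy_3&(s,t;r^{-2})&(s,1;t,t)&\Z_3&P_0\\
7&\D_4&(s,t;z)&(s,s,s,s,t,t)&\Z_2^4&P_0\\
8&\D_4&(s,t;z)&(s,1;t,t)&\Z_2&P_0\\
9&\D_6&(s,sz,z,t,t)&(s,t;r^{-2})&\Z_2^2&P_0
\end{array}
\]

These are generating vectors with $I_2\cap I_3=\emptyset$. To see that the list is complete we use Lemmas \ref{types} and \ref{parity}. The type $[0;3^4]$ cannot generate $G$, which settles $\Sy_3$. For the other groups, a vector of type $[1;2^2]$ involves one class of involutions, and a vector of type $[0;2^6]$ involves at least two, each an even number of times. This settles $\Z_2^2$.

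For $\D_4$, the type $T_2=[0;2^5]$ is excluded by \eqref{D4}. If $T_2=[1;2]$, then $I_2=\{z\}$, which gives lines 7 and 8. If $T_2=[0;2^2,4^2]$, the two involutions are conjugate reflections, say $I_2=\{s,z\}$, which gives line 3.

For $\D_6$ with $(1,2,6)$, Lemma \ref{parity}\,ii) forces $T_2=[0;2^3,6]$, the involutions being $z$ and two conjugate reflections. This is line 4. For $\D_6$ with $(1,3,4)$, we have seen that $g_2'=0$. So $T_2=[0;2^5]$, with four reflections and each class occurring an odd number of times. This is line 9.

\textit{Hodge numbers.} The smooth surface $(C_2\times C_3)/G$ has $\chi=1$, that is $p_g=q$. Hence $\langle W_2,W_3\rangle=q_1$ and $q_2=q_1+\langle W_1,W_2+W_3\rangle$.

For non-abelian $G$, $W_1$ is the standard representation, on which reflections have age $1/2$ and non-trivial rotations have age $1$. By \eqref{CW} it occurs once in $W_2$ and once in $W_3$ in each line, so $q_2=q_1+2$.

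For $\Z_2^2$ the non-trivial part of $W_2+W_3$ is $2\chi_s+2\chi_t+\chi_z$ in line 1 and $\chi_s+\chi_t+2\chi_z$ in line 2. As $W_1$ is any sum of two distinct non-trivial characters, $q_2$ takes the values $4$ and $5$ in both lines. Now \eqref{real} gives $\h(X)$.

\textit{Homology.} We always have $B_1=0$. In lines 5--9 also $B_2=0$, because the multiplier of $\Sy_3$ is trivial and $|J|$ is odd in lines 7--9. So $F=P_0$. One of the $\Gamma_i^{\ab}$ is torsion free in these lines, so $P_0$ is the product of the torsion subgroups of the $M_i$.

In lines 1--4 the group $\Gamma_1^{\ab}$ is elementary abelian, and the torsion of $\Gamma_3^{\ab}$ maps isomorphically onto $\langle t\rangle\subset G^{\ab}$. So $P_0$ is the product of $M_1$ and the preimage of $\langle t\rangle$ in the torsion of $\Gamma_2^{\ab}$. This preimage is $\Z_2^4$, $0$, $\Z_2\times\Z_4$, $\Z_2^2$ respectively. Corollary \ref{rules}\,iii) applies with $\nu=\nu_2\nu_3$. In line 2 we have $P_0=M_1$, so $\nu=1$.

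In lines 1, 3 and 4, take generators $c,c'$ of $\Gamma_2$ mapping to the classes of $s,r$, and a generator $c''$ of order two of $\Gamma_3$. Then $P_0$ contains an element $(\ast,cc',c'')$. On it $\nu$ takes the value $\nu_2(c')$, which has order $2$, $4$, $2$ respectively. This is the exponent of $P_0$, and $F$ is as stated.

We have obtained the $11$ tuples in the middle block of Table \ref{tab1}.

\subsection{The groups $\Al_5$ and $\Sy_4$}\label{s3}
A dot denotes the entry that makes the product of a vector trivial.

For $\Al_5$ the types were found in Step 1, and $I_2=\emptyset$. We can take $V_1=((12)(34),(13524),\cdot\,)$ and $V_2=((123),(345),\cdot\,)$. For $V_3$ we write the $5$-cycle in $((12)(34),(135),\cdot\,)$ as a product of two involutions. By \eqref{CW}, $W_1$ and $W_2$ are the irreducible representations of degree $4$ and $5$, and $W_3$ is the sum of the two of degree $3$. So $q_2=0$. Since $B_1=B_3=0$, we get $H_1(X,\Z)=P=\Z_5\times\Z_3\times\Z_2^2$.

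For $\Sy_4$, the vector $V_2$ consists of three transpositions and a $4$-cycle by \eqref{odd}. There are no elements of order six, so $T_3=[0;2^2,3^2]$, with two transpositions. Thus $t\notin I_1$, and $V_1$ contains at least two $4$-cycles. Hence $T_1=[0;3,4^2]$. These data are realized by
\[
(\,\cdot\,,(1234),(1243)),\qquad((12),(23),(34),\cdot\,),\qquad((12),(12),(234),(243)),
\]
and $I_1\cap I_3=\emptyset$. Let $U_3$ be the standard representation and $U_2$ the irreducible one of degree two. By \eqref{CW},
\[
W_1=U_3,\qquad W_2=\mathrm{sgn}+U_3\otimes\mathrm{sgn},\qquad W_3=U_2+U_3\otimes\mathrm{sgn},
\]
so $q_2=1$. The groups $\Gamma_i^{\ab}$ are $\Z_4,\Z_2^3,\Z_6$, so $P=\Z_4\times\Z_2^2\times\Z_3$. Corollary \ref{rules}\,iii) applies with $B_2=0$. The character $\nu_1\nu_3$ has order four on $P$, since $\nu_1$ has order four and $\nu_3$ has order two. Hence $H_1(X,\Z)=\Z_2^2\times\Z_{24}$.

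\subsection{Two factors of genus three and none of genus two}\label{s4}
Here $T_3=[0;2^5]$ by Step 2. The multiplier is $\Z_2^d$, with $d=3$ for $\Z_2^3$ and $\D_4\times\Z_2$, and $d=2$ for $\Sy_4\times\Z_2$. By \eqref{kummer} and Lemma \ref{double}\,iii), $B_i$ is the kernel of the linear form $\sigma_i$ attached to $V_i$. In each case the forms $\sigma_i$ will be non-zero and not all equal, so that $\beta=3(d-1)-d=2d-3$ in Corollary \ref{rules}\,iv). By Lemma \ref{double}\,i), $R(\Z_2)$ consists of the triples $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ with sum zero such that $\varepsilon_i$ vanishes on $I_i$. If a class lies in two of the $I_i$, all three $\varepsilon_i$ vanish on it.

We regard $\varepsilon\in H^2(G,\Z_2)$ as a function on the classes of involutions. For $\Z_2^3$ this identifies $H^2(G,\Z_2)$ with the quadratic forms. For $H=\D_4$ or $\Sy_4$, the space $H^2(H,\Z_2)$ is spanned by $\varepsilon_0$ and the image of $\delta$, so it is identified with the space of all functions. By K\"unneth's formula a class on $H\times\Z_2$ is given by $\varepsilon_H\in H^2(H,\Z_2)$, $\lambda\in\Hom(H,\Z_2)$ and $a\in\Z_2$. For an involution $x\in H$, its values on $x$, $w$, $xw$ are $\varepsilon_H(x)$, $a$, $\varepsilon_H(x)+\lambda(x)+a$. So $H^2(H\times\Z_2,\Z_2)$ is the space of functions subject only to
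\[
\varepsilon(zw)=\varepsilon(z)+\varepsilon(w).
\]

\textit{The group $\Sy_4\times\Z_2$.} By Remark \ref{246}, $z,w\notin I_3$. By Lemma \ref{parity}, $V_3$ consists of four odd involutions and a conjugate of $zw$, and both $t$ and $tw$ occur an odd number of times. Hence $I_1\neq I_2$. Using the automorphism exchanging $t$ and $tw$, and exchanging $C_1$ and $C_2$, we may assume that $t$ occurs three times, $t\in I_1$ and $tw\in I_2$. This is realized by
\[
((12),\cdot\,,(234)w),\qquad((12)w,\cdot\,,(234)w),\qquad((12),(12),(23),(14)w,(14)(23)w).
\]
By \eqref{CW}, $W_1=U_3\otimes\mathrm{sgn}$ and $W_2=U_3$, with $w$ acting as $-1$ on both. Their multiplicities in $W_3$ are $-3+3+\frac12+\frac12=1$ and $-3+\frac32+1+\frac12=0$. So $q_2=1$.

We have $P=\Gamma_3^{\ab}=\Z_2^4$, $\sigma_1=\sigma_2=\varepsilon(z)$ and $\sigma_3=\varepsilon(t)+\varepsilon(tw)+\varepsilon(zw)$. Each of $t,tw,z,w$ lies in two of the $I_i$. So $(\alpha,\beta,\gamma)=(4,1,0)$ and $H_1(X,\Z)=\Z_2^3\times\Z_4$.

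\smallskip
\textit{The group $\D_4\times\Z_2$.} It needs three generators, so $T_1=T_2=[0;2^3,4]$. For $i=1,2$ the three involutions of $V_i$ map to a basis of $G^{\ab}=\Z_2^3$ whose product is $r$ or $rw$. Hence
\[
I_i=\{z,w_i,s_i,t_i\},\qquad w_i\in\{w,zw\},\quad s_i\in\{s,sw\},\quad t_i\in\{t,tw\},
\]
and every choice is realized by $(w_i,s_i,t_i,\cdot\,)$.

Now $z\notin I_3$, so Lemma \ref{parity}\,iii) applies to the image of $V_3$ in $G^{\ab}$. This image avoids $r$ and $rw$, so its line is $\{w,s,sw\}$ or $\{w,t,tw\}$. After an automorphism, $V_3$ has the classes of the generating vector $(w,s,sw,t,t)$. The action is free exactly when
\[
s_1\neq s_2,\qquad(w_1,w_2)\neq(w,w),\qquad(t_1,t_2)\neq(t,t).
\]

For $x\in\{w,zw\}$, let $U_x$ be the irreducible representation of degree two on which $x$ acts as $-1$. By \eqref{CW}, $W_i=U_{w_i}+\eta_i$ for $i=1,2$, where the character $\eta_i$ is $-1$ on $w_i,s_i,t_i$. Moreover $W_3$ is the sum of $U_w$ and the three characters that are $-1$ on $t$ and non-trivial on $\langle s,w\rangle$. Exactly two of $w_1,w_2,w$ coincide, $\eta_1\neq\eta_2$, and $\eta_i$ occurs in $W_3$ if and only if $t_i=t$. So $q_2=1$ if $t_1=t_2=tw$, and $q_2=2$ otherwise.

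We have $P=\Gamma_3^{\ab}=\Z_2^4$, $\sigma_1=\sigma_2=\varepsilon(z)$ and $\sigma_3=\varepsilon(w)+\varepsilon(s)+\varepsilon(sw)$. For a triple in $R(\Z_2)$ all $\varepsilon_i$ vanish on $z,s,sw$. Each vanishes on one of $w,zw$, hence on both. One of $t,tw$ lies in two of the $I_i$ and the other in exactly one. So $(\alpha,\beta,\gamma)=(4,3,1)$ and $H_1(X,\Z)=\Z_2^3\times\Z_4^2$.

\smallskip
\textit{The group $\Z_2^3$.} All types are $[0;2^5]$, and $V_i$ consists of a line $\ell_i$ and twice a vector $p_i\notin\ell_i$. The three lines have no common point, so $\ell_i=\{x_i=0\}$ in suitable coordinates. The action is free exactly when no $p_i$ is a unit vector, no two of them are the same vector of weight two, and not all are $111$. Sorting by the number of $p_i$ equal to $111$, we find four configurations up to permutation:
\[
\begin{array}{c|cccc}
(p_1,p_2,p_3)&(110,111,111)&(110,011,111)&(101,011,111)&(110,011,101)\\ \hline
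q_2&3&2&2&3\\
\gamma&0&0&1&0
\end{array}
\]

To obtain $q_2$, identify characters with linear forms. By \eqref{CW}, $W_i$ is the sum of the three forms $\lambda\neq x_i$ with $\lambda(p_i)=1$. So $\langle W_i,W_j\rangle$ is $2-x_i(p_j)-x_j(p_i)$, increased by $2$ if $p_i=p_j$.

To obtain $\gamma$, note that a quadratic form vanishing on $\ell_i$ is $\varepsilon_i=x_i\sum_j a_{ij}x_j$. The sum of the three is zero if and only if the matrix $(a_{ij})$ is symmetric with zero diagonal. The condition $\varepsilon_i(p_i)=0$ reads $a_{ij}=0$ if $p_i$ has support $\{i,j\}$, and $a_{ij}=a_{ik}$ if $p_i=111$. There is a non-zero solution only in the third configuration, where $a_{12}$ is free.

Finally $P=\Z_2^6$. We have $\sigma_i(x_jx_k)=1$ and $\sigma_j(x_jx_k)=0$, so $\beta=3$. Hence $H_1(X,\Z)$ is $\Z_2^5\times\Z_4^2$ in the third configuration and $\Z_2^3\times\Z_4^3$ in the others.

\begin{proof}[Proof of Theorem \ref{main}]
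The values of $K_X^3$ and $e(X)$ were found in Section \ref{basics}. By Proposition \ref{groups}, every $X$ falls under one of Sections \ref{s1}--\ref{s4}. The first two give the $36+11$ tuples in the last two blocks of Table \ref{tab1}. The other two, together with \eqref{real}, give the $8$ tuples in the first block. For each tuple we have exhibited generating vectors that define a free action with $|G|=n_1n_2n_3$. By Riemann's existence theorem each tuple is therefore realized by a family of threefolds with $\chi(\mathcal O_X)=-1$ and absolutely faithful action.
\end{proof}

\end{document}
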